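# A short proof of the TWIN limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bastian and Kutta showed that their two-window (TWIN) change point detector converges to a Brownian functional, and that at Lévy's critical weight it converges above a threshold. We give one short proof that covers both regimes, for independent real data and for dependent Banach-valued data. Its only estimate is a union bound followed by an induction on the length of a window. The proof needs weaker hypotheses than the original and gives an explicit threshold. For i.i.d. real data this threshold is optimal, and we obtain the full limit law at the critical weight.

## 1. The result

### 1.1 Setting

Let $X_i=\mu_i+\varepsilon_i$, $i\ge1$, take values in a separable Banach space $(\mathbb B,|\cdot|)$, with centered errors $\varepsilon_i$. Put $S_j=X_1+\dots+X_j$. Fix $\beta\ge1/2$ and $C_0>1$, and let
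$$
w(s,t)=\log^\beta(C_0+1/s)+\log^\beta(C_0+t).
$$
For a training sample of size $N$, the TWIN detector of [BK] is
$$
\widehat\Gamma(k)=\max_{1\le\ell\le\min(k,(N+k)/2)}
\frac{\big|\min(1,\ell/N)S_{\max(\ell,N)}-(S_{N+k}-S_{N+k-\ell})\big|}{\sqrt\ell\;w(\ell/N,1+k/N)} .
$$

A *block* is a set of integers $I=(n-\ell,n]$ with $1\le\ell\le n$. Its length is $\ell$, and we write $R(I)=\sum_{i\in I}\varepsilon_i$. Let $P_N$ be the linear interpolation of $P_N(j/N)=N^{-1/2}(\varepsilon_1+\dots+\varepsilon_j)$, $j\ge0$. Define
$$
\mathcal S=\{(s,t):s>0,\ t-s\ge1,\ 2s\le t\},\qquad
\mathcal S_N=\mathcal S\cap(N^{-1}\mathbb Z)^2,
$$
$$
D_f(s,t)=\frac{\big|\min(1,s)f(\max(1,s))-f(t)+f(t-s)\big|}{\sqrt s\;w(s,t)},
\qquad T_N=\sup_{\mathcal S_N}D_{P_N}.
$$
A constant mean cancels in $\widehat\Gamma$. So under the null hypothesis of no change,
$$
\sup_{k\ge1}\widehat\Gamma(k)=T_N .
$$

We use two hypotheses.

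**(H1)** There is $K<\infty$ such that $\mathbb P\big(|R(I)|>K\sqrt{\ell y}\big)\le2e^{-y}$ for every $y\ge0$ and every block $I$, where $\ell$ is the length of $I$.

**(H2)** $P_N\Rightarrow B$ in $C([0,\infty),\mathbb B)$, with the topology of locally uniform convergence, for some continuous process $B$.

Put $L=\sup_{\mathcal S}D_B$. This is $\omega^\beta(B,\mathcal S^{full})$ in the notation of [BK].

> **Theorem 1.** Assume (H1) and (H2). Then $(T_N)$ is tight, $L<\infty$ almost surely, and
> $$T_N\Rightarrow L\quad\text{if }\beta>\tfrac12,\qquad\qquad T_N\vee K\Rightarrow L\vee K\quad\text{if }\beta=\tfrac12 .$$

For $\beta=1/2$ it follows that $\mathbb P(T_N\ge x)\to\mathbb P(L\ge x)$ at every continuity point $x>K$ of the law of $L$. This is *above-threshold convergence*, with threshold $K$.

### 1.2 Previous results

The main theorem of Bastian and Kutta [BK, Theorem 2.2] is this convergence for i.i.d. real subgaussian errors, with $B$ a Brownian motion and an unspecified threshold. Their Theorem 2.7 extends it to stationary Banach-valued errors that have subgaussian partial sums and admit a Gaussian coupling with a polynomial rate. That theorem also contains power and delay bounds.

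Theirs is the only proof I know of, and it treats the two regimes separately.

- For $\beta>1/2$, they use the Garsia–Rodemich–Rumsey inequality to extend Chevallier's global modulus of continuity [C] (Lemmas A.1–A.2). They then prove cutoff and discretization lemmas (A.3–A.4), and apply a Komlós–Major–Tusnády type coupling over a polynomially growing horizon (Theorems A.5 and A.7).
- For $\beta=1/2$, they split the scan into three regions (Theorem B.1). One needs the coupling and a further discretization estimate, one a second Garsia–Rodemich–Rumsey argument (Lemma B.3), and one a chaining argument (Lemma B.4).

Above-threshold convergence was discovered by Köhne and Mies [KM, Theorem 2.2]. They prove it for the critical Hölder seminorm on $[0,1]$, with a threshold given by the tail constant, and they show by example that a threshold can be necessary. Mies [M] proves a Besov–Orlicz analogue, also on $[0,1]$. Neither result covers an unbounded monitoring horizon.

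### 1.3 What is new

1. **A shorter proof.** Section 2 is the whole proof of Theorem 1. One elementary inequality for integer blocks controls short windows, late times and the reference window together. We need no Garsia–Rodemich–Rumsey inequality, no Brownian modulus of continuity, no approximation rate and no discretization estimate. The only theorem quoted there is Skorokhod's representation theorem.
2. **Weaker hypotheses.** Stationarity is dropped, and the ordinary invariance principle replaces the coupling. Section 3 deduces Theorems 2.2 and 2.7 of [BK] in full.
3. **The exact critical limit.** For i.i.d. real errors, Section 4 identifies the limit law at $\beta=1/2$ and determines when a threshold is needed. The proof of Theorem 1 does not use this section.

The adaptive and distribution-function detectors of [BK] are different statistics and are not treated here.

Several ingredients have precedents. Truncating to a compact set is standard in sequential testing, and it appears as a heuristic in [BK, Section 2.1]. Intervals on a grid proportional to their length occur in the classical proof of Lévy's theorem, and are combined with a union bound for scan statistics in [RW]. Our penalty $h$ is a variant of the one in [C]. Our induction is the absorption step used to bound an operator norm on a net [V, Lemma 4.4.1]. It does the work of chaining, but only one step has to be estimated.

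## 2. Proof of Theorem 1

Given $N\ge1$, $0<\delta\le1$ and $z\ge6$, define for each block $I=(n-\ell,n]$
$$
h(I)=z+(1+\delta)\log\frac n\ell+\delta\Big|\log\frac\ell N\Big|,
\qquad \varphi(I)=K\sqrt{\ell\,h(I)} .
$$
The parameter $\delta$ serves only to obtain the threshold $K$. For an unspecified threshold, $\delta=1$ suffices.

> **Lemma 2.** Assume (H1). There is $A_\delta<\infty$, depending only on $\delta$, such that with probability at least $1-A_\delta e^{-z}$,
> $$|R(I)|\le(1+\delta)\varphi(I)\qquad\text{for every block }I.$$

*Proof.* Put $r=(4/\delta)^4$. Call a block *round* if it equals $\big((i-j)2^m,\,i2^m\big]$ for integers $i,j,m$ with $m\ge0$ and $1\le j\le\min(i,2r)$. By (H1), the probability that $|R(I)|>\varphi(I)$ for some round block is at most
$$
\sum_{I\text{ round}}2e^{-h(I)}
\le2e^{-z}\sum_{1\le j\le2r}\ \sum_{i\ge1}\Big(\frac ji\Big)^{1+\delta}\sum_{m\ge0}e^{-\delta|\log(j2^m/N)|}
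\le A_\delta e^{-z}.
$$
Here the innermost sum splits into two geometric series and is at most $2/(1-2^{-\delta})$. Suppose from now on that $|R(I)|\le\varphi(I)$ for all round blocks.

Let $J\subset I$ be blocks whose lengths have ratio $\theta\le1$. Since $h(I)\ge6$,
$$
h(J)\le h(I)+3\log(1/\theta)\le h(I)\big(1+\tfrac12\log(1/\theta)\big)\le\theta^{-1/2}h(I).
$$
Hence
$$
\varphi(J)\le\theta^{1/4}\varphi(I).\tag{1}
$$

We now induct on the length $\ell$ of $I$. If $\ell\le2r$, then $I$ is round. Otherwise choose $m$ with $r2^m<\ell\le2r2^m$, and move the endpoints of $I$ inward to the nearest multiples of $2^m$. This splits $I$ into a round block and at most two end blocks, each shorter than $\ell/r$. By (1) and the induction hypothesis,
$$
|R(I)|\le\varphi(I)+2(1+\delta)r^{-1/4}\varphi(I)\le(1+\delta)\varphi(I).\qquad\blacksquare
$$

*Proof of Theorem 1.* Put $\tau=0$ if $\beta>1/2$, and $\tau=K$ if $\beta=1/2$. Both convergence statements then read $T_N\vee\tau\Rightarrow L\vee\tau$.

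**Step 1: a deterministic envelope.** Let
$$
\Lambda(s,t)=\log(C_0+1/s)+\log(C_0+t).
$$
On $\mathcal S$ we have $t\ge1$ and $t\ge2s$, so each of $1$, $\log(t/s)$ and $|\log s|$ is at most $\Lambda$. Also $w\ge(\Lambda/2)^\beta$, and $w\ge\sqrt\Lambda$ when $\beta=1/2$.

At $(s,t)=(\ell/N,n/N)\in\mathcal S_N$, the numerator of $D_{P_N}$ involves two blocks, and
$$
h\big((n-\ell,n]\big)\le z+(1+2\delta)\Lambda,\qquad
h\big((0,\max(\ell,N)]\big)\le z+\delta\Lambda .
$$
Since $\min(1,s)\sqrt{\max(1,s)}\le\sqrt s$, Lemma 2 shows that with probability at least $1-A_\delta e^{-z}$,
$$
D_{P_N}\le G:=K\,\frac{c_\delta\sqrt\Lambda+4\sqrt z}{w}\quad\text{on }\mathcal S_N,
\qquad c_\delta=(1+\delta)\big(\sqrt{1+2\delta}+\sqrt\delta\big).
$$
The function $G$ does not depend on $N$. We draw two conclusions.

First, $G\le2^{\beta+3}K\sqrt z$, because $c_\delta\le6\le4\sqrt z$ and $\Lambda\ge1$. So $(T_N)$ is tight:
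$$
\mathbb P\big(T_N>2^{\beta+3}K\sqrt z\big)\le A_1e^{-z}\qquad(N\ge1,\ z\ge6).\tag{2}
$$

Second, $\limsup_{\Lambda\to\infty}G\le c_\delta\tau$, and $c_\delta\to1$ as $\delta\to0$. Given $\eta>0$, choose $\delta$ with $c_\delta\tau<\tau+\eta$, then $z$ with $A_\delta e^{-z}\le\eta$, and then $M$ such that $G\le\tau+\eta$ wherever $\Lambda>M$. The set $\mathcal C=\{(s,t)\in\mathcal S:\Lambda\le M\}$ is compact, and
$$
\mathbb P\Big(\sup_{\mathcal S_N\setminus\mathcal C}D_{P_N}>\tau+\eta\Big)\le\eta\qquad\text{for every }N.\tag{3}
$$

**Step 2: passing to the limit.** Skorokhod's theorem says that a weakly convergent sequence in a Polish space has an almost surely convergent version [Ka, Theorem 4.30]. By (H2) we may therefore assume that $P_N\to B$ locally uniformly, almost surely. Statements (2) and (3) remain valid, since they concern only the law of each $P_N$. Now $D_{P_N}$ converges to the continuous function $D_B$, uniformly on compact subsets of $\mathcal S$.

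Every $(s,t)\in\mathcal S$ is the limit of the points $(\lfloor Ns\rfloor/N,\lceil Nt\rceil/N)$, which lie in $\mathcal S_N$ once $N\ge1/s$. Hence
$$
\liminf_N T_N\ge L\qquad\text{almost surely}.\tag{4}
$$
By Fatou's lemma, $L$ satisfies the tail bound (2) as well, so $L<\infty$ almost surely.

In the other direction, $\sup_{\mathcal C}D_{P_N}\to\sup_{\mathcal C}D_B\le L$. Together with (3), this gives
$$
\limsup_N\mathbb P\big(T_N>(L\vee\tau)+\eta\big)\le\eta\qquad\text{for every }\eta>0.\tag{5}
$$
By (4) and (5), $T_N\vee\tau\to L\vee\tau$ in probability. $\blacksquare$

**Remark.** Under (H1), convergence of the finite-dimensional distributions of $P_N$ to those of $B$ already implies (H2). To see this, fix an integer $T\ge1$, and apply Lemma 2 with $\delta=1$ and (1) with $I=(0,NT]$. With probability at least $1-A_1e^{-z}$,
$$
|P_N(t)-P_N(u)|\le2K\sqrt{T(z+\log T)}\,\big(|t-u|/T\big)^{1/4}
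$$
at all grid points $u,t\le T$. Linear interpolation extends this to $[0,T]$ at the cost of a factor $3$. This is the equicontinuity needed for functional convergence [Ka, Theorem 16.5]. So for i.i.d. real errors, the classical central limit theorem is the only Gaussian approximation required.

## 3. The theorems of Bastian and Kutta

### 3.1 Independent real errors

Theorem 2.2 of [BK] assumes that the errors are i.i.d., real and subgaussian, with variance $\sigma^2$. For a centered subgaussian variable there is a smallest $\kappa\in[0,\infty)$ such that
$$
\mathbb E e^{u\varepsilon_1}\le e^{\kappa^2u^2/2}\qquad\text{for all }u\in\mathbb R\tag{6}
$$
(see [V, Proposition 2.5.2]). Chernoff's bound gives (H1) with $K=\sqrt2\,\kappa$. Donsker's theorem, or the remark above, gives (H2) with $B$ a Brownian motion of variance $\sigma^2$. Thus Theorem 1 contains [BK, Theorem 2.2].

### 3.2 Dependent Banach-valued errors

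Theorem 2.7 of [BK] assumes stationarity and the following two conditions.

**(i)** There is $C$ such that $\mathbb E\exp\big(|R(I)|^2/(C^2\ell)\big)\le2$ for every block $I$, where $\ell$ is its length.

**(ii)** There are $\gamma\in(0,1/2)$ and a $\mathbb B$-valued Brownian motion $B$ such that, for each $n$, the errors can be coupled with a copy $W_n$ of $B$ so that $\max_{1\le j\le n}|R((0,j])-W_n(j)|=O_P(n^\gamma)$.

Markov's inequality turns (i) into (H1) with $K=C$.

For (H2), fix an integer $T\ge1$ and let $B_N(t)=N^{-1/2}W_{NT}(Nt)$, which has the law of $B$. Since $P_N$ is linear between grid points,
$$
\sup_{[0,T]}|P_N-B_N|\le O_P(N^{\gamma-1/2})+\sup_{\substack{u,t\in[0,T]\\|u-t|\le1/N}}|B_N(t)-B_N(u)|=o_P(1),
$$
by continuity of $B$. Hence $P_N\Rightarrow B$ on every interval $[0,T]$, which is (H2).

Theorem 1 now gives all the assertions of [BK, Theorem 2.7] under the null hypothesis, including finiteness of the limit.

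### 3.3 Power and delay

The remaining assertions of [BK, Theorem 2.7] concern the alternative. They follow from the tightness in (2) by the argument of [BK], which we include for completeness.

> **Proposition 3.** Assume (H1). Suppose the mean changes once, after time $m=N+k^\star$, by a vector of norm $\Delta_N$, and that
> $$\Delta_N\sqrt m\,/\log^\beta(C_0+m/N)\to\infty .$$
> Then $\sup_k\widehat\Gamma(k)\to\infty$ in probability. For fixed $q>0$, the first time $\hat k$ with $\widehat\Gamma(\hat k)>q$ satisfies
> $$(\hat k-k^\star)_+=O_P\big(1+H_N^2/\Delta_N^2\big),\qquad H_N=\log^\beta N+\log^\beta(C_0+k^\star/N).$$

*Proof.* For $1\le\ell\le m$, the length $\ell$ is admissible at $k=k^\star+\ell$. The reference window then lies before the change and the recent window after it. Since $T_N$ is defined from the errors alone,
$$
\widehat\Gamma(k^\star+\ell)\ge g(\ell)-T_N,\qquad
g(\ell)=\frac{\Delta_N\sqrt\ell}{w(\ell/N,(m+\ell)/N)} .
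$$
For $\ell=m$, the denominator is at most $(1+2^\beta)\log^\beta(C_0+m/N)$. So $g(m)\to\infty$, and (2) gives the first claim.

For all $\ell\le m$ and $N\ge2$, the denominator is at most
$$
\log^\beta(C_0+N)+\log^\beta(C_0+2+2k^\star/N)\le cH_N,
$$
where $c$ depends only on $\beta$ and $C_0$. Given $a>0$, take $\ell=\min\big(m,\lceil(acH_N/\Delta_N)^2\rceil\big)$. Then $g(\ell)\ge\min(g(m),a)=a$ for large $N$. For such $N$,
$$
\mathbb P\big(\hat k-k^\star>1+(acH_N/\Delta_N)^2\big)\le\mathbb P(T_N\ge a-q).
$$
By (2), the right side tends to $0$ as $a\to\infty$, uniformly in $N$. $\blacksquare$

## 4. The exact limit at the critical weight

Let the errors be i.i.d., real and subgaussian, with variance $\sigma^2>0$, and let $\kappa$ be as in (6). Expanding (6) at $u=0$ shows that $\kappa\ge\sigma$.

> **Theorem 4.** For $\beta=1/2$,
> $$T_N\Rightarrow L\vee\sqrt2\,\kappa .$$
> Moreover, $T_N\Rightarrow L$ if and only if $\kappa=\sigma$. If $\kappa>\sigma$, above-threshold convergence fails for every threshold below $\sqrt2\,\kappa$.

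Gaussian, uniform and Rademacher errors all have $\kappa=\sigma$, so for them no threshold is needed.

*Proof.* We show that

- (a) $T_N\ge\sqrt2\,\kappa$ almost surely, for every $N$;
- (b) the essential infimum of $L$ is $\sqrt2\,\sigma$.

Statement (a) and Theorem 1, with $K=\sqrt2\,\kappa$, give the limit. If $\kappa=\sigma$, this limit is $L$ by (b). If $\sqrt2\,\sigma<x<\sqrt2\,\kappa$, then (a) and (b) give $\mathbb P(T_N\ge x)=1>\mathbb P(L\ge x)$, which proves the remaining claims.

*Proof of (a).* We use the Erdős–Rényi argument [ER]; see also [S]. Let $\psi(u)=\log\mathbb Ee^{u\varepsilon_1}$ and $\psi^*(x)=\sup_u(ux-\psi(u))$. Fix $0<c<\sqrt2\,\kappa$.

If $\psi^*(x)\ge x^2/c^2$ for all $x$, then convex duality gives $\psi(u)\le c^2u^2/4$, contradicting the minimality of $\kappa$. So there are $x\ne0$ and $a>0$ with
$$
\psi^*(x)<a<x^2/c^2 .
$$
After changing the sign of the errors if necessary, we may assume $x>0$. Cramér's theorem [DZ, Section 2.2.1] then states that
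$$
\mathbb P\big(R((0,\ell])\ge x\ell\big)=e^{-\ell\psi^*(x)+o(\ell)} .
$$

Fix $N$ and let $\ell\to\infty$. The blocks $((i-1)\ell,i\ell]$ with $2\le i\le e^{a\ell}$ are admissible recent windows, and their sums are independent. Since $a>\psi^*(x)$, with probability tending to one some such block has sum at least $x\ell$.

The reference sum $R((0,\ell])$ is $o_P(\ell)$, and $w(\ell/N,i\ell/N)\le(1+o(1))\sqrt{a\ell}$ uniformly in these $i$. As $x/\sqrt a>c$, we get $\mathbb P(T_N>c)=1$. Now let $c\uparrow\sqrt2\,\kappa$.

*Proof of (b).* Lévy's modulus theorem [MP, Theorem 1.14] gives
$$
\limsup_{s\downarrow0}\ \sup_{2\le t\le3}\frac{|B(t)-B(t-s)|}{\sqrt{s\log(1/s)}}=\sqrt2\,\sigma\qquad\text{almost surely}.
$$
In this range $w(s,t)\sim\sqrt{\log(1/s)}$, and the term $sB(1)$ is negligible. So $L\ge\sqrt2\,\sigma$.

Now fix $c>\sqrt2\,\sigma$. Apply Section 2 to $N(0,\sigma^2)$ errors, with $K=\sqrt2\,\sigma$ and $\eta<\min(1,c-K)$. The set $\mathcal S\setminus\mathcal C$ is open in $\mathcal S$, so the argument for (4) also applies to suprema over this set. By (3) and Fatou's lemma, the event
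$$
E_1=\{D_B\le c\text{ on }\mathcal S\setminus\mathcal C\}
$$
has probability at least $1-\eta>0$. The event $E_2=\{D_B\le c\text{ on }\mathcal C\}$ also has positive probability, because Brownian motion stays in any strip around $0$ on a bounded interval with positive probability.

Each event is defined by countably many constraints $|Y_i|\le c$, where the $Y_i$ are centered and jointly Gaussian. The Gaussian correlation inequality [R] states that symmetric convex sets are nonnegatively correlated under any centered Gaussian measure on $\mathbb R^d$. Applying it to finitely many constraints and passing to the limit gives
$$
\mathbb P(L\le c)=\mathbb P(E_1\cap E_2)\ge\mathbb P(E_1)\,\mathbb P(E_2)>0.\qquad\blacksquare
$$
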